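\documentclass{amsart}

\usepackage{amssymb, amsthm, tikz, hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\fhat}{\hat{f}}
\newcommand{\ftilde}{\tilde{f}}
\newcommand{\Ktilde}{\tilde{K}}
\newcommand{\MKtilde}{M_{\tilde{K}}}
\newcommand{\Mlog}{M_{\log}}
\newcommand{\inv}{^{-1}}
\newcommand{\abs}[1]{|#1|}
\newcommand{\norm}[1]{\|#1\|}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[A short proof of Stahn's Tauberian theorem]{A short proof of Stahn's Tauberian theorem with a logarithmic singularity at zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Stahn (2017) determined the rate of decay of a vector-valued function with a bounded derivative of order $m$ whose Laplace transform extends to a region described by a function $M$, is bounded there in terms of a function $K$, and may have a logarithmic singularity at zero. We give a short proof of his theorem, with no loss in the rate. It consists of one application of the maximum principle on a thin rectangle and Newman's contour argument on a square, with a polynomial fudge factor. The proof also covers the borderline growth $K(s)=O(\exp(\exp(sM(s))))$, which Stahn's theorem excludes.
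\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Quantified Tauberian theorems convert bounds on the analytic continuation of a Laplace transform into rates of decay. They are a standard route from resolvent estimates to the decay of $C_0$-semigroups and of the energy of waves; see the survey \cite{ChSeTo20}.

Let $X$ be a complex Banach space and let $f:\R_+\to X$ have a bounded weak derivative of order $m\geq1$. Given continuous non-decreasing functions $M,K:\R_+\to(0,\infty)$, suppose that the Laplace transform $\fhat$ extends to
\[
 \Omega_M=\left\{z\in\C;\ -\frac{1}{M(\abs{\Im z})}<\Re z\leq 0\right\}
\]
and that $\norm{z\fhat(z)}$ is bounded there by a multiple of $K(\abs{\Im z})$. Batty and Duyckaerts \cite{BaDu08} found a decay rate when one function governs both the region and the bound. They used the contour method of Newman \cite{Ne80,Ko82}. Functions $K$ that are polynomial in $s$ and $M(s)$ were treated in \cite{BoTo10,BaBoTo16}, and Chill and Seifert \cite{ChSe16} gave a Fourier analytic approach. Stahn \cite[Theorem 2.1]{St17b} then admitted every $K$ such that
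\begin{equation}\label{eq:Stahn}
 K(s)=O\bigl(\exp\bigl(\exp\bigl((sM(s))^{1-\varepsilon}\bigr)\bigr)\bigr)\quad\text{for some }\varepsilon\in(0,1),
\end{equation}
and also a logarithmic singularity of $\fhat$ at zero. Apart from the contribution of the singularity, his rate is $\MKtilde\inv(t)^{-m}$, in the notation fixed below. The argument of $\MKtilde\inv$ is $t$ itself and not $ct$ with some $c<1$, which matters when the decay is fast.

The obstacle is the following. A contour of height about $R$ has to cross the strip $-1/M(R)<\Re z\leq0$. Close to the imaginary axis the factor $e^{tz}$ is of no help, and the hypothesis bounds $z\fhat(z)$ only by $K(R)$. The proofs known to us use a kernel that is designed to absorb this bound. In \cite{St17b} it is a fudge factor with essential singularities at $\pm iR$, which the contours approach along cusps. The earlier paper \cite{St17a} obtains a kernel from the Denjoy--Carleman theorem. Debruyne \cite{De24} constructs a sequence of band-limited test functions with uniform control of more and more derivatives. His results go further in other directions. In particular, they allow one-sided Tauberian conditions, and they dispense with \eqref{eq:Stahn} at the price of either a constant $c<1$ or a regularity assumption on $M$ and $K$ \cite[Theorem 1.3]{De24}. We do not reprove those results.

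Our point is that no special kernel is needed, because the function to be integrated is already small where the contour crosses the strip. This function is the Laplace transform $U$ of the translate $f^{(m)}(t+\cdot)$. For the value of $R$ that gives the rate, $U$ is $O(M(R))$ on both lines $\Re z\approx\pm1/M(R)$. The Phragm\'en--Lindel\"of principle carries this bound to the segment between them at height $R/4$ (Lemma \ref{lem:crossing}). After that, Newman's argument works with a square and a polynomial, for all $m$ at once. The growth condition on $K$ is used only in the lemma, as the usual Phragm\'en--Lindel\"of condition for a strip. This explains the resemblance between the two conditions noticed at the end of \cite[Section 2]{St17b}. It also lets us take $\varepsilon=0$ in \eqref{eq:Stahn}, a case left open in \cite[Remark 2.4]{St17b}, with no constant $c$ and no regularity assumption.

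The tools are classical. The splitting of the Laplace integral at time $t$ and the polynomial fudge factor come from \cite{Ne80,Ko82,BaDu08}, and we treat the branch cut as in \cite{St17b}. The multiplier in the lemma is the product of the textbook double exponential for a strip \cite[Chapter 12]{Ru87} and a quadratic factor of the kind used in M.~Riesz's proof of Fatou's theorem on power series. Arguments of Phragm\'en--Lindel\"of type were applied to $\fhat$ itself by Bony and Petkov \cite{BoPe06} and by Borichev and Tomilov \cite[Lemma 3.4]{BoTo10}, to obtain a better bound on a narrower region. That procedure can lose a logarithm in the rate \cite[Section 4]{St17b}. Applying the principle to $U$, which depends on $t$, keeps the full width of the region.

Section \ref{sec:main} contains the theorem and its proof, which relies on nothing beyond elementary complex analysis. In Section \ref{sec:semigroups} we deduce the result on bounded semigroups stated in the introduction of \cite{St17b}.

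\textbf{Notation:} We put $\R_+=[0,\infty)$, $\R_-=(-\infty,0]$, $\C_+=\{z;\Re z>0\}$, $B_r=\{z;\abs{z}<r\}$, $\N_1=\{1,2,\ldots\}$ and $a\vee b=\max\{a,b\}$. By $\log z$ we mean a branch of the logarithm on $\C\setminus\R_-$. As in \cite{St17b},
\begin{gather*}
 K_m(s)=s^mK(s),\qquad K_{m,\log}(s)=s^m\log(e\vee s)K(s),\\
 \MKtilde(s)=M(s)\log(e\vee\Ktilde(s)).
\end{gather*}
For $\Ktilde=K_m$ or $\Ktilde=K_{m,\log}$ the function $\MKtilde$ is continuous, unbounded and eventually strictly increasing, so $\MKtilde\inv(t)$ is defined for large $t$. The function $K$ has \emph{positive increase} if there are $\alpha,s_\alpha,C>0$ with $K(s)\leq C(s/R)^\alpha K(R)$ whenever $s_\alpha\leq s\leq R$.

\section{The main result}\label{sec:main}

\begin{thm}\label{thm:main}
Let $m\in\N_1$ and let $f:\R_+\to X$ be locally integrable with bounded weak derivative $f^{(m)}$. Let $M,K:\R_+\to(0,\infty)$ be continuous and non-decreasing, with
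\begin{equation}\label{eq:K_vs_M}
 K(s)=O\bigl(\exp(\exp(sM(s)))\bigr),\quad s\to\infty.
\end{equation}
Suppose that $\fhat$ extends analytically to $D=(\Omega_M\cup\C_+)\setminus\R_-$ and that
\begin{equation}\label{eq:growth}
 \norm{z\fhat(z)}\leq\hat{C}K(\abs{\Im z}),\quad z\in\Omega_M\setminus\R_-,
\end{equation}
for some $\hat C>0$. Suppose also that there are $r\geq1/M(0)$ and analytic functions $h,\ftilde:B_r\to X$ with
\begin{equation}\label{eq:log}
 \fhat(z)=h(z)+\ftilde(z)\log z,\quad z\in B_r\cap D.
\end{equation}
Let $n\in\N_1$ and let $\ftilde_{n-1}$ be the Taylor polynomial of $\ftilde$ at zero of order $n-1$. Then there are $C_m,t_m>0$ such that
\begin{equation}\label{eq:rate}
 \left\|f(t)+\ftilde_{n-1}\left(\frac{d}{dt}\right)t\inv\right\|
 \leq\sup_{-r<x<0}\frac{\norm{\ftilde^{(n)}(x)}}{t^{n+1}}+\frac{C_m}{\MKtilde\inv(t)^m},\quad t\geq t_m,
\end{equation}
where $\Ktilde=K_{m,\log}$. If $K$ has positive increase, the same holds with $\Ktilde=K_m$.
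\end{thm}

\begin{rem}\label{rem:hypotheses}
The conclusion is that of \cite[Theorem 2.1]{St17b}. Condition \eqref{eq:K_vs_M} is weaker than \eqref{eq:Stahn}, and we do not assume that $\fhat$ is continuous up to the boundary. Two further differences only make explicit what the proof in \cite{St17b} uses. First, \eqref{eq:growth} is stated there for $\abs{\Im z}>r_1$, and a bound for $z\fhat(z)$ on the rest of $\Omega_M\setminus\R_-$ is introduced in \cite[Remark 2.2]{St17b}. As $K\geq K(0)>0$, these together amount to \eqref{eq:growth}. Second, the condition on $r$ is printed there as $r\geq M(0)$, which we read as a misprint for $r\geq1/M(0)$.

Neither point matters if $M(s_0)>1/r$ for some $s_0$, for instance if $M$ is unbounded. One then replaces $M$ by $M\vee M(s_0)$, which does not affect \eqref{eq:rate} for large $t$, and the bound for $\abs{\Im z}\leq r_1$ follows from the printed hypotheses by compactness. If $M\leq1/r$, both corrections are needed. To see this take $m=1$, $K=1$ and $\ftilde=0$. For $M=r=1$, the function $t^2e^{-t}$ satisfies the printed hypotheses but is not $O(te^{-t})$. For $M=r=1/2$, the function $\int_{1/2}^1(u-\frac12)(1-u)e^{-ut}\,du$ satisfies them and \eqref{eq:growth} but is not $O(te^{-2t})$.
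\end{rem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We write $z=x+iy$. The constants implied by $\lesssim$ and $O(\cdot)$ are independent of $t$ and $z$.

We may assume that $f$ vanishes near zero. Indeed, let $\chi$ be smooth, equal to $1$ near zero and to $0$ on $[1,\infty)$. Then $\widehat{\chi f}$ is entire, and $z\widehat{\chi f}(z)=f(0)+\widehat{(\chi f)'}(z)$ is bounded on $\Omega_M$. So $f-\chi f$ satisfies the hypotheses with the same $\ftilde$. Now $g=f^{(m)}$ has the Laplace transform $z^m\fhat(z)$.

For large $t$ put
\[
 R=\MKtilde\inv(t),\qquad\rho=\frac R4,\qquad a=\frac1{M(R)}-\frac1t .
\]
Since $t=M(R)\log\Ktilde(R)$, we have $0<a<1/M(R)\leq r$ and $e^{-at}=e/\Ktilde(R)$. In particular $a\lesssim1$, and all $z\notin\R_-$ with $x\geq-a$ and $\abs{y}\leq R$ lie in $D$. We take $t\geq1$ so large that $\rho\geq2$ and $\rho>a$. The integral $\int_1^RK(y)y\inv dy$ is at most $K(R)\log R$, and it is $O(K(R))$ if $K$ has positive increase. In both cases of the theorem, therefore,
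\begin{equation}\label{eq:choice}
 e^{-at}\left(K(R)+\int_1^RK(y)\,\frac{dy}{y}\right)\lesssim R^{-m}.
\end{equation}

Define an entire function $V$ and an analytic function $U$ on $D$ by
\[
 V(z)=\int_0^te^{z(t-s)}g(s)\,ds,\qquad U(z)=e^{tz}z^m\fhat(z)-V(z).
\]
For $x>0$ we have $U(z)=\int_t^\infty e^{z(t-s)}g(s)\,ds$. As $g$ is bounded,
\begin{equation}\label{eq:UV}
 \norm{V(z)}\lesssim\frac1{\abs{x}}\quad(x<0),\qquad\norm{U(z)}\lesssim\frac1x\quad(x>0).
\end{equation}
The key step is to extend the bound on $U$ across the strip.

\begin{lem}\label{lem:crossing}
We have $\norm{U(x\pm i\rho)}\lesssim1/a$ for $\abs{x}\leq a$.
\end{lem}

\begin{proof}
By symmetry we need only treat the upper sign. Let $P\subset D$ be the rectangle $\abs{x}\leq a$, $1\leq y\leq R$. For $z\in P$ with $x<0$, \eqref{eq:growth} and \eqref{eq:UV} give
\[
 \norm{U(z)}\lesssim\frac1{\abs{x}}+e^{tx}y^{m-1}K(y).
\]
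The last term is $O(1)$ on the bottom side of $P$, and by \eqref{eq:choice} also on the left side. Recall that $1\lesssim1/\abs{x}$ on $P$, and use \eqref{eq:UV} for $x>0$. We obtain $\norm{U(z)}\lesssim R^{m-1}K(R)/\abs{x}$ on the top side and $\norm{U(z)}\lesssim1/\abs{x}$ on the other three sides.

Consider the entire functions
\[
 E(z)=\exp\left(-\exp\left(-\frac{3i}{2a}(z-i\rho)\right)\right),\qquad p(z)=\frac{(z-i)(z-iR)}{R^2}.
\]
Then
\[
 \abs{E(z)}=\exp\left(-e^{3(y-\rho)/(2a)}\cos\frac{3x}{2a}\right),
\]
and on $P$ the cosine is at least $\cos\frac32>0$. Hence $\abs{E}\leq1$ on $P$. On the top side, $1/a>M(R)$ and \eqref{eq:K_vs_M} yield
\[
 \abs{E(z)}\leq\exp\left(-e^{\frac98RM(R)}\cos\tfrac32\right)\lesssim R^{-m}\exp\left(-e^{RM(R)}\right)\lesssim\frac1{R^mK(R)}.
\]
So $\norm{E(z)U(z)}\lesssim1/\abs{x}$ on all of $\partial P$. Moreover $\abs{p(z)}\lesssim\abs{x}/a$ on $\partial P$, because $\abs{p(z)}\lesssim1$ on the vertical sides and $\abs{p(z)}\lesssim\abs{x}/R$ on the horizontal ones. Thus $\norm{pEU}\lesssim1/a$ on $\partial P$, and by the maximum principle on $P$. For $y=\rho$ we have $\abs{E(z)}\geq1/e$ and $\abs{p(z)}\geq(\rho-1)(R-\rho)/R^2\geq3/32$. The lemma follows.
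\end{proof}

Let $\Gamma$ be the positively oriented boundary of the square $\abs{x},\abs{y}\leq\rho$, and let $\gamma\subset D$ be the part of $\Gamma$ on which $x\geq-a$.

\begin{center}
\begin{tikzpicture}[scale=0.7]
 \fill[gray!25] (-0.5,0.6) rectangle (0.5,4);
 \draw[thin] (-0.5,0.6) rectangle (0.5,4);
 \draw[->,thin] (-2.8,0) -- (2.9,0);
 \draw[->,thin] (0,-2.5) -- (0,4.6);
 \draw[ultra thick] (-0.5,-2) -- (2,-2) -- (2,2) -- (-0.5,2);
 \draw[thick,dashed] (-0.5,2) -- (-2,2) -- (-2,-2) -- (-0.5,-2);
 \draw[thick,dotted] (-0.5,-2) -- (-0.5,2);
 \draw[ultra thick] (-0.5,0) -- (0,0);
 \node[right] at (0.5,3.1) {$P$};
 \node[above right] at (0,4) {$iR$};
 \node[right] at (2,1) {$\gamma$};
 \node[left] at (-2,1) {$\Gamma\setminus\gamma$};
 \node[below right] at (2,0) {$\rho$};
 \node[below left] at (-0.5,0) {$-a$};
\end{tikzpicture}
\end{center}

Our fudge factor is $\psi(z)=1-(z/\rho)^{4m}$. It vanishes at $\pm i\rho$, and on the square $\abs{\psi}\lesssim1$ and $\abs{\psi'}\lesssim1/R$. Hence
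\begin{equation}\label{eq:psi}
 \abs{\psi(z)}\lesssim\abs{x}/R,\quad z\in\Gamma.
\end{equation}
The coefficient of $z^{m-1}$ in $V(z)$, and so in $\psi(z)V(z)$, is $\int_0^t\frac{(t-s)^{m-1}}{(m-1)!}g(s)\,ds$. By Taylor's formula this equals $f(t)$. Therefore
\begin{align*}
 f(t)&=\frac1{2\pi i}\int_\Gamma\psi(z)V(z)\frac{dz}{z^m}\\
 &=\frac1{2\pi i}\int_{\Gamma\setminus\gamma}\psi(z)V(z)\frac{dz}{z^m}
 -\frac1{2\pi i}\int_\gamma\psi(z)U(z)\frac{dz}{z^m}
 +\frac1{2\pi i}\int_\gamma\psi(z)e^{tz}\fhat(z)\,dz\\
 &=:I_1+I_2+I_3 .
\end{align*}

\textit{Estimation of $I_1$ and $I_2$.} By \eqref{eq:UV} and Lemma \ref{lem:crossing}, $V$ is $O(1/\abs{x})$ on $\Gamma\setminus\gamma$ and $U$ is $O(1/\abs{x})$ on $\gamma$. In view of \eqref{eq:psi}, both integrands are $O(R^{-m-1})$. Since $\Gamma$ has length $2R$, we get $I_1+I_2=O(R^{-m})$.

\textit{Estimation of $I_3$.} We deform $\gamma$ into the vertical segment joining its endpoints, with a loop around the cut $[-a,0]\subset B_r$. By \eqref{eq:log}, a circle around zero contributes nothing as its radius tends to zero, and $\fhat(x+i0)-\fhat(x-i0)=2\pi i\ftilde(x)$ on the cut. Thus
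\begin{equation}\label{eq:I3}
 I_3=\frac1{2\pi i}\int_{-a-i\rho}^{-a+i\rho}\psi(z)e^{tz}\fhat(z)\,dz-\int_{-a}^0\psi(x)e^{tx}\ftilde(x)\,dx .
\end{equation}
On the vertical segment $\norm{\fhat(z)}\lesssim K(\abs{y})/\abs{y}$ by \eqref{eq:growth}. For $0<\abs{y}\leq1$ we also have $\norm{\fhat(z)}\lesssim\abs{y}^{-1/2}$, by \eqref{eq:log} if $\abs{z}\leq r/2$ and by \eqref{eq:growth} otherwise. So \eqref{eq:choice} shows that the first term in \eqref{eq:I3} is $O(R^{-m})$.

We may suppose that $S=\sup_{-r<x<0}\norm{\ftilde^{(n)}(x)}$ is finite, so that $\ftilde$ is bounded on $(-r,0)$. Since $\psi=1+O(R^{-m})$ on $[-a,0]$, we have shown that
\[
 f(t)=-\int_{-a}^0e^{tx}\ftilde(x)\,dx+O(R^{-m}).
\]
On the other hand, differentiating $t\inv=\int_{-\infty}^0e^{tx}dx$ gives
\[
 \ftilde_{n-1}\left(\frac d{dt}\right)t\inv=\int_{-\infty}^0e^{tx}\ftilde_{n-1}(x)\,dx=\int_{-a}^0e^{tx}\ftilde_{n-1}(x)\,dx+O(e^{-at}),
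\]
and $e^{-at}\lesssim R^{-m}$ by \eqref{eq:choice}. We add these two formulas and use Taylor's estimate
\[
 \int_{-a}^0e^{tx}\norm{\ftilde(x)-\ftilde_{n-1}(x)}\,dx\leq S\int_{-\infty}^0e^{tx}\frac{\abs{x}^n}{n!}\,dx=\frac S{t^{n+1}}.
\]
This proves \eqref{eq:rate}.
\end{proof}

\section{Decay of \texorpdfstring{$C_0$}{C0}-semigroups}\label{sec:semigroups}

For completeness we derive \cite[Theorem 1.1]{St17b}, which is the Batty--Duyckaerts theorem with an arbitrary constant $c<1$. The deduction is essentially Stahn's. Put $\Mlog(s)=M(s)\log(e\vee sM(s))$.

\begin{cor}[to Theorem \ref{thm:main}]
Let $A$ generate a bounded $C_0$-semigroup $T$ on $X$, and let $M:\R_+\to(0,\infty)$ be continuous and non-decreasing. Suppose that $is-A$ is invertible with $\norm{(is-A)\inv}\leq M(\abs{s})$ for all $s\in\R$. Then, for every $c\in(0,1)$,
\[
 \norm{T(t)A\inv}=O\left(\frac1{\Mlog\inv(ct)}\right),\quad t\to\infty.
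\]
\end{cor}

\begin{proof}
Fix $\theta\in(c,1)$ and let $N=M/\theta$. By the Neumann series, the resolvent is analytic on $B_{1/M(0)}$ and on $\Omega_N\cup\C_+$, and its norm on $\Omega_N$ is at most $M(\abs{\Im z})/(1-\theta)$. For $\xi\in X$, the function $f(t)=T(t)A\inv\xi$ has a bounded derivative, and $z\fhat(z)=A\inv\xi+(z-A)\inv\xi$. So Theorem \ref{thm:main} applies with $m=1$, $\ftilde=0$ and the pair $(N,M)$ in place of $(M,K)$. For large $s$,
\[
 N_{\Ktilde}(s)=\theta\inv M(s)\bigl(\log(sM(s))+\log\log s\bigr)\leq c\inv\Mlog(s).
\]
Hence $\Mlog\inv(ct)\norm{T(t)A\inv\xi}$ is bounded as $t\to\infty$, for each $\xi$. The uniform boundedness principle completes the proof.
\end{proof}

\end{document}
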